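\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ones{\mathbf{1}}
\def\Sp{\operatorname{Sp}}
\def\rank{\operatorname{rank}}
\def\Diag{\operatorname{diag}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Rigidity and the Generic Geometry of Graph Sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babecki, Steinerberger and Thomas described the reweighted subgraphs of $G=([n],E,w)$ that share its first $k$ Laplacian eigenpairs by a polyhedron and a semidefinite constraint, and gave a heuristic for the size of this set. We prove that for every connected graph, every $k\geq2$ and almost all weights, the set has dimension exactly $|E|-r_{k-1}(E)$, where $r_d$ is the rank in the $d$-dimensional generic rigidity matroid. The polyhedron is a simple polytope, and every subgraph in the set has at least $r_{k-1}(E)$ edges. We also show that if $\lambda_k\leq(1-\gamma)\lambda_{k+1}$, then the sparsest such subgraph has $(k-1)n-\binom k2+\Theta((n-k)\min\{\gamma^{-2},n-k\})$ edges in the worst case, for all $2\leq k\leq n-2$ and $0<\gamma<1$.
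\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Definitions}

\subsection{Motivation}
This paper asks how much freedom is left in a weighted graph once its lowest Laplacian eigenpairs are fixed. Babecki, Steinerberger and Thomas \cite{BST} proposed to use this freedom to delete edges. Their Structure Theorem describes all reweightings that fix $k$ eigenpairs, but it does not say how many there are or how sparse they can be. By counting equations and unknowns, they arrived at the number
\[
M(n,k):=\binom n2-\binom{n-k+1}{2}=(k-1)n-\binom k2
\]
and at the following prediction \cite[\S4.1]{BST}.

\begin{quote}
\textbf{Linear Algebra Heuristic.} A generic graph with at most $M(n,k)$ edges cannot be reweighted without changing its first $k$ eigenpairs.
\end{quote}

They expected a small perturbation of the weights to remove the exceptions. Our starting point is that $M(n,k)$ is Maxwell's count, the number of bars needed to make $n$ points rigid in $\RR^{k-1}$. We show that rigidity theory gives the exact answer for every graph, including the graphs for which the count is wrong.

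\subsection{Isospectral Subgraphs and Rigidity}
Throughout, $G=([n],E,w)$ is connected and has positive weights. For an edge $e=uv$ let $b_e=e_u-e_v$, and for any real or complex vector $\omega$ indexed by $E$ let
\[
L(\omega)=\sum_{e\in E}\omega_e\,b_eb_e^\top .
\]
The Laplacian $L(w)$ has eigenvalues $0=\lambda_1<\lambda_2\leq\dots\leq\lambda_n$, and we fix orthonormal eigenvectors $\phi_1,\dots,\phi_n$.

\begin{definition}[\cite{BST}]
Let $2\leq k\leq n$. A vector $\tilde w\in\RR^E_{\geq0}$, viewed as a weighted subgraph, is \textbf{$k$-isospectral} to $G$ if $(\lambda_1,\phi_1),\dots,(\lambda_k,\phi_k)$ are the first $k$ eigenpairs of $L(\tilde w)$. It is a \textbf{$k$-sparsifier} if, in addition, some $\tilde w_e$ is zero. We write $\Sp_G(k)$ for the set of $k$-isospectral subgraphs and $s_k(G)$ for the least number of edges in one of them.
\end{definition}

Put $X=[\phi_2\ \cdots\ \phi_k]$ and $\Phi_{>k}=[\phi_{k+1}\ \cdots\ \phi_n]$. Written in terms of edge weights, the Structure Theorem \cite[Theorem 3.1]{BST} reads
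\begin{equation}\label{eq:structure}
\begin{aligned}
\Sp_G(k)&=\{\tilde w\in P_G(k):\ \Phi_{>k}^\top L(\tilde w)\Phi_{>k}\succeq\lambda_kI\},\\
P_G(k)&:=\{\tilde w\in\RR^E_{\geq0}:\ L(\tilde w)X=L(w)X\}.
\end{aligned}
\end{equation}
In these coordinates the equations for the non-edges are built into the polyhedron $P_G(k)$.

The rows of any matrix $X\in\RR^{n\times d}$ place the vertices in $\RR^d$. The rows of the \emph{rigidity matrix} of this placement are the vectors
\[
\rho_e(X)=b_eb_e^\top X\in\RR^{n\times d},\qquad\text{and}\qquad\sum_e\omega_e\rho_e(X)=L(\omega)X .
\]
A linear relation among them is called a \emph{stress}. Thus $P_G(k)$ consists of the nonnegative vectors that differ from $w$ by a stress of $[\phi_2\ \cdots\ \phi_k]$.

\begin{definition}
For an edge set $F$, let $r_d(F)$ be the largest rank of $\{\rho_e(X)\}_{e\in F}$ over all $X\in\RR^{n\times d}$. We call $F$ \textbf{$d$-independent} if $r_d(F)=|F|$. A \textbf{$d$-basis} of $E$ is a maximal $d$-independent subset of $E$.
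\end{definition}

The largest rank is attained for almost all $X$, so $r_d$ is the rank function of a matroid, the generic rigidity matroid. It is classical that $r_{k-1}(K_n)=M(n,k)$, and that a graph attains this rank exactly when it is generically rigid in $\RR^{k-1}$ \cite{AR}.

A real vector is \textbf{generic} if its entries are algebraically independent over $\QQ$. Almost every vector is generic.

\subsection{Summary of Results and Organization of Paper}
Section~\ref{sec:examples} contains two examples. The first shows that no perturbation of the weights repairs the Linear Algebra Heuristic. The second shows that eigenvectors need not give a generic placement, even when the weights are generic.

Section~\ref{sec:structure} contains the main result, Theorem~\ref{thm:main}. For all connected graphs with generic weights and all $2\leq k\leq n$,
\[
\dim\Sp_G(k)=|E|-r_{k-1}(E)\qquad\text{and}\qquad s_k(G)\geq r_{k-1}(E).
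\]
The theorem also gives the exact number of edges on each face of $P_G(k)$.

In Section~\ref{sec:bounds} we deduce the correct form of the heuristic: a generically weighted graph is the only member of $\Sp_G(k)$ if and only if it is $(k-1)$-independent. We then determine, up to a constant factor, how far $s_k(G)$ can exceed $M(n,k)$ for a given spectral gap. The proofs are collected in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} has some closing remarks.

\subsection{Related Work}
Poignard, Pereira and Pade \cite{PPP} showed that generic weights give simple eigenvalues and eigenvectors without zero entries. Pineda Montoya et al.\ \cite{PM} recently showed that the entries of each nonconstant eigenvector are pairwise distinct. Their result gives our dimension formula for $k=2$. Larger $k$ requires control of several eigenvectors at once, and we know of no earlier result that gives the formula in that range.

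Three ideas in our proof have precedents.
\begin{enumerate}
\item Maximizing the variance of a placement under constraints on the edge lengths produces Laplacian eigenvectors \cite{SBXD,GHW}.
\item Emmrich \cite{Em} used large Galois groups to prove that minors of eigenvector matrices do not vanish.
\item Finiteness of the map from parameters to spectra underlies S.~Friedland's solution of the additive inverse eigenvalue problem \cite{SF}.
\end{enumerate}

Spectral sparsifiers with $O(n/\varepsilon^2)$ edges are due to Batson, Spielman and Srivastava \cite{BSS}. Lau, Wang and Zhou \cite{LWZ} and O.~Friedland \cite{OF} showed how to keep linear constraints exactly. The upper bound in Theorem~\ref{thm:sparse} is a direct application of \cite{OF}, and our contribution to that theorem is the matching lower bound. Its last step is an estimate of Alon--Boppana type, in the spirit of \cite{BSS,ST}.

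\section{Two Concrete Examples}\label{sec:examples}

\subsection{The Lollipop Graph}\label{ex:lollipop}
Let $k\geq3$ and $n\geq k+2$, and attach a path to the clique $K_{k+1}$ to get a graph on $n$ vertices. The clique has $M(k+1,k)+1$ edges. Each further vertex adds one edge and raises $M$ by $k-1\geq2$, so $|E|\leq M(n,k)$.

Take any positive weights. The $k+1$ rows of $X$ indexed by the clique are affinely dependent in $\RR^{k-1}$. Hence there is a vector $a\neq0$, supported on the clique and orthogonal to $\phi_1,\dots,\phi_k$. For small $t>0$, the matrix $L(w)+t\,aa^\top$ is the Laplacian of a different $k$-isospectral weighting. So the heuristic fails on this graph for \emph{every} choice of weights.

\subsection{The Star}\label{ex:star}
Consider a star whose leaves $v$ are attached with distinct weights $w_v$. An eigenvector with eigenvalue $\lambda>0$ can be scaled to equal $1$ at the center, and then it equals $w_v/(w_v-\lambda)$ at $v$. Two eigenvectors, with eigenvalues $\lambda\neq\mu$, therefore place all $n$ vertices on the conic
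\[
\mu\,y(x-1)=\lambda\,x(y-1).
\]
Such a placement is degenerate for rigidity. For instance, $K_{3,3}$ is $2$-independent, but it has a stress when its vertices lie on a conic \cite{BR}. We will see that such degeneracies never affect the edges of the graph that produced the placement.

\section{The Generic Geometry of $k$-Sparsifiers}\label{sec:structure}

\subsection{Main Structure Theorem}

\begin{theorem}\label{thm:main}
Let $G=([n],E,w)$ be a connected graph with generic positive weights. Let $2\leq k\leq n$ and $r=r_{k-1}(E)$.
\begin{enumerate}
\item $P_G(k)$ is a simple polytope of dimension $|E|-r$, and $\Sp_G(k)$ contains a neighborhood of $w$ in it. In particular,
\[
\dim\Sp_G(k)=|E|-r_{k-1}(E).
\]
\item Every $k$-isospectral subgraph contains a $(k-1)$-basis of $E$. If it lies in the relative interior of an $\ell$-dimensional face of $P_G(k)$, then it has exactly $r+\ell$ edges.
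\end{enumerate}
\end{theorem}

For fixed $E$, the weights for which these conclusions fail form a semialgebraic set defined over $\QQ$. This set has no generic point, so it lies in the zero set of a nonzero polynomial. The theorem therefore holds on a dense open set of weights of full measure.

The bound $s_k(G)\geq r$ in (2) cannot be improved for any graph.

\begin{proposition}\label{prop:bases}
Let $([n],E)$ be connected, let $2\leq k\leq n$, and let $B$ be a $(k-1)$-basis of $E$. For a nonempty open set of positive weights on $E$, there is a $k$-isospectral subgraph with edge set $B$.
\end{proposition}

\subsection{Spectral Embeddings}
Theorem~\ref{thm:main} rests on a statement about arbitrary sets of eigenvectors. A \emph{$d$-dimensional spectral embedding} for $w$ is a matrix $X\in\RR^{n\times d}$ whose columns are eigenvectors of $L(w)$ for $d$ distinct nonzero eigenvalues.

\begin{theorem}\label{thm:embedding}
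Let $([n],E)$ be connected and let $w\in\RR^E$ be generic. Then $L(w)$ has simple eigenvalues. For every $1\leq d\leq n-1$, every $d$-dimensional spectral embedding $X$ and every $F\subseteq E$,
\begin{enumerate}
\item the vectors $\{\rho_e(X)\}_{e\in F}$ have rank $r_d(F)$, and
\item their span contains $L(w)X$ if and only if $r_d(F)=r_d(E)$.
\end{enumerate}
\end{theorem}

By \S\ref{ex:star}, the condition $F\subseteq E$ cannot be dropped from (1).

\section{Bounds on the Maximal Sparsification}\label{sec:bounds}

\subsection{The Exact Form of the Heuristic}
The set $\Sp_G(k)$ is convex, so it is a single point exactly when it has dimension zero. Theorem~\ref{thm:main} thus gives the following.

\begin{corollary}\label{cor:heuristic}
Let $G$ be connected with generic positive weights. Then $\Sp_G(k)=\{w\}$ if and only if $E$ is $(k-1)$-independent. The predicted dimension $|E|-M(n,k)$ is the dimension of $\Sp_G(k)$ if and only if the graph is generically rigid in $\RR^{k-1}$.
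\end{corollary}

Results from rigidity theory now translate directly. For generic weights:
\begin{enumerate}
\item $\Sp_G(2)=\{w\}$ if and only if $G$ is a tree.
\item $\Sp_G(3)=\{w\}$ if and only if every set of $m\geq2$ vertices spans at most $2m-3$ edges, by the theorem of Pollaczek-Geiringer and Laman \cite{La}.
\item $\Sp_G(4)=\{w\}$ for every planar graph with $n\geq4$, since planar graphs are $3$-independent \cite{Gl}.
\end{enumerate}

\subsection{The Sparsest Sparsifier}
The polyhedron $P_G(k)$ always has a vertex with at most $r_{k-1}(E)$ edges, but the semidefinite constraint may exclude all of its vertices. The cost of this constraint is governed by the gap after $\lambda_k$.

\begin{theorem}\label{thm:sparse}
There are absolute constants $c,C>0$ such that the following holds for all $2\leq k\leq n-2$ and $0<\gamma<1$. Put $N=n-k$.
\begin{enumerate}
\item Every connected weighted graph on $n$ vertices with $\lambda_k\leq(1-\gamma)\lambda_{k+1}$ satisfies
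\[
s_k(G)\leq r_{k-1}(E)+C\,N\min\{\gamma^{-2},N\}.
\]
\item There are a connected graph on $n$ vertices and a nonempty open set of positive weights for which $\lambda_k\leq(1-\gamma)\lambda_{k+1}$ and
\[
s_k(G)\geq M(n,k)+c\,N\min\{\gamma^{-2},N\}.
\]
\end{enumerate}
\end{theorem}

Since $r_{k-1}(E)\leq M(n,k)$, the worst case is $M(n,k)+\Theta(N\min\{\gamma^{-2},N\})$. This is true whether or not the weights are required to be generic. For a fixed gap and generic weights, Theorems~\ref{thm:main} and \ref{thm:sparse} determine $s_k(G)$ for \emph{every} graph, up to an additive error $O(n-k)$.

Some gap is needed for any real saving. For $\gamma\leq N^{-1/2}$, part (2) forces a constant fraction of all $\binom n2$ possible edges to be kept, even when $k=2$. The examples in \cite[Theorem 4.3]{BST} exceed $M(n,k)$ by two edges, at $k=n-2$.

\section{Proofs}\label{sec:proofs}

We use standard facts about the dimension of semialgebraic sets \cite{BCR} and of complex varieties \cite{Sh}. Let $H=\{y\in\CC^n:\sum_vy_v=0\}$ and
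\[
\chi_w(z)=\det\big(z-L(w)|_H\big),
\]
a monic polynomial of degree $n-1$.

We begin with two facts about a tree $T$ on $[n]$ with complex weights. Let $D$ be the matrix with columns $b_e$, $e\in T$, and put $K=D^\top D$ and $W=\Diag(w)$. The columns of $D$ form a basis of $H$ and $L(w)D=DWK$. Hence $L(w)|_H$ is similar to $WK$.

\smallskip
\noindent\textbf{(T1)} \emph{The multiplicity of $0$ as a root of $\chi_w$ is the number of zero weights.} Indeed, if $m$ weights vanish, then $\chi_w(z)=z^m\det(z-W'K')$, where the primes denote the principal submatrices on the other edges. Here $W'$ is invertible and $K'$ is positive definite.

\smallskip
\noindent\textbf{(T2)} \emph{No off-diagonal entry of $K^{-1}$ is zero.} Indeed, $K^{-1}$ is the Gram matrix of the basis dual to $\{b_e\}$. For $e\neq f$, let $S_e$ be the component of $T-e$ that avoids $f$, and let $S_f$ be the component of $T-f$ that avoids $e$. These sets are disjoint. The dual vector of $b_e$ is $\pm(\ones_{S_e}-\frac{|S_e|}{n}\ones)$, and likewise for $f$. So $(K^{-1})_{ef}=\pm|S_e||S_f|/n$.

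\subsection*{Proof of Theorem~\ref{thm:embedding}}
Lemmas~\ref{lem:galois} and \ref{lem:transfer} show that it suffices to find one good embedding for one generic weight vector. Lemmas~\ref{lem:mult} and \ref{lem:exists} produce it. Weights may have either sign in this proof.

\begin{lemma}\label{lem:galois}
If $([n],E)$ is connected and $w$ is generic, then $\chi_w$ is irreducible over $\QQ(w)$ and its Galois group is the full symmetric group $S_{n-1}$. In particular its roots are simple and nonzero.
\end{lemma}

\begin{proof}
Regard the weights as indeterminates. We use the specialization theorem \cite[\S8.10]{vdW}: if a monic polynomial stays separable when some indeterminates are set to zero, then the Galois group of the new polynomial embeds, as a permutation group, in that of the old one. Setting the weights outside a spanning tree to zero, we may assume that $E$ is a tree.

Suppose that $\chi_w=fg$ with $f,g\in\QQ[w,z]$ monic and of positive degree in $z$. The polynomial $\chi_w$ has degree one in each weight, so each weight occurs in exactly one factor. The factors are homogeneous, and by (T1) neither is a power of $z$, so each contains some weight. Since the tree is connected, there are two adjacent edges whose weights $a$ and $b$ occur in different factors. Set $z=1$ and set all other weights to zero. Then $\chi_w$ becomes
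\[
1-2a-2b+3ab .
\]
This is not a product of a polynomial in $a$ and a polynomial in $b$, because $1\cdot3\neq2\cdot2$. Hence $\chi_w$ is irreducible, and its Galois group is transitive.

Now use induction on $n$, the case $n=2$ being trivial. Setting the weight of a pendant edge to zero turns $\chi_w$ into $z$ times the polynomial of a smaller tree, and this product is separable. So the Galois group contains a copy of $S_{n-2}$ fixing one root. Being transitive, it is $S_{n-1}$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $([n],E)$ be connected, and let $X$ and $X'$ be $d$-dimensional spectral embeddings for generic vectors $w,w'\in\RR^E$. A subfamily of
\[
\{\rho_e(X)\}_{e\in E},\quad L(w)X
\]
is linearly independent if and only if the corresponding subfamily for $w'$ and $X'$ is.
\end{lemma}

\begin{proof}
The isomorphism $\QQ(w)\to\QQ(w')$ with $w_e\mapsto w_e'$ extends to the splitting fields of $\chi_w$ and $\chi_{w'}$. By Lemma~\ref{lem:galois}, we can choose the extension $\tau$ so that, for each $i$, it sends the eigenvalue of the $i$th column of $X$ to that of the $i$th column of $X'$.

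Rescaling the columns of $X$ applies one invertible linear map to the whole family, so it does not affect independence. As the eigenvalues are simple, we may therefore assume that $X$ has entries in the splitting field and that $X'=\tau(X)$. Then $\tau$ maps one family to the other, and it preserves the vanishing of minors.
\end{proof}

The next lemma says that a repeated eigenvalue always costs more dimensions in the weights than it gains in the eigenvectors. The strict inequality is essential.

\begin{lemma}\label{lem:mult}
Let $([n],E)$ be connected, and let $m_1,\dots,m_s$ be positive integers with $m_1\geq2$ and $\sum m_i\leq n-1$. The set of $w\in\RR^E$ for which $L(w)|_H$ has $s$ distinct eigenvalues with multiplicities $m_1,\dots,m_s$ has dimension strictly less than $|E|-\sum_i(m_i-1)$.
\end{lemma}

\begin{proof}
Put $m=m_1$ and $u=n-1-\sum m_i$. Let $\mathcal Y$ be the set of $(w,\mu,\nu)\in\CC^E\times\CC^s\times\CC^u$ with
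\[
\chi_w(z)=\prod_{i=1}^s(z-\mu_i)^{m_i}\prod_{j=1}^u(z-\nu_j),\qquad
\rank\big(L(w)|_H-\mu_1\big)\leq n-1-m .
\]
This is an algebraic set defined by homogeneous equations. Real symmetric matrices are diagonalizable, so the set in the lemma lies in the projection of the real points of $\mathcal Y$. It therefore suffices to derive a contradiction from $\dim_\CC\mathcal Y\geq|E|-\sum(m_i-1)$.

Fix a spanning tree $T$ and intersect $\mathcal Y$ with the $|E|-(n-1)$ hyperplanes $w_e=0$, $e\notin T$. Every component of $\mathcal Y$ passes through the origin, so the resulting cone $\mathcal Y_T$ has dimension at least
\[
n-1-\sum_i(m_i-1)=s+u .
\]
By (T1), the projection $\pi(w,\mu,\nu)=(\mu,\nu)$ vanishes on $\mathcal Y_T$ only at the origin. A linear projection with this property is a finite map on the cone. Its image is then closed and has the same dimension as the cone, so $\pi(\mathcal Y_T)=\CC^{s+u}$. By compactness and homogeneity, $\|w\|$ is also bounded on $\mathcal Y_T$ by a constant times $\|(\mu,\nu)\|$.

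Take $\mu_1=t\neq0$, and set all other coordinates of $(\mu,\nu)$ equal to $1$. We obtain weights $w(t)\in\CC^T$, bounded as $t\to0$, with
\[
\chi_{w(t)}(z)=(z-t)^m(z-1)^{n-1-m},\qquad\rank\big(W(t)K-tI\big)\leq n-1-m .
\]
Along some sequence $t\to0$ the weights converge. By (T1), the set $F$ of edges whose weights tend to zero has exactly $m$ elements. Let $F'=T\setminus F$ and
\[
A=W(t)-tK^{-1}=\big(W(t)K-tI\big)K^{-1}.
\]
Then $\rank A\leq|F'|$, while the block $A_{F'F'}$ tends to an invertible diagonal matrix. So for small $t$ the Schur complement of this block is zero. All off-diagonal entries of $A$ are $O(t)$. For distinct $e,f\in F$, which exist since $m\geq2$, we get
\[
-t\,(K^{-1})_{ef}=A_{ef}=A_{eF'}\,(A_{F'F'})^{-1}A_{F'f}=O(t^2),
\]
where the product is zero if $F'$ is empty. This contradicts (T2).
\end{proof}

\begin{lemma}\label{lem:exists}
Let $([n],B)$ be connected and $d$-independent, with $1\leq d\leq n-1$. There are a generic $w\in\RR^B$ and a $d$-dimensional spectral embedding $X$ for $w$ such that the vectors $\rho_e(X)$, $e\in B$, are linearly independent.
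\end{lemma}

\begin{proof}
Let $\mathcal C$ be the space of matrices $X=[x_1\ \cdots\ x_d]\in\RR^{n\times d}$ whose columns sum to zero. Consider the map of squared edge lengths,
\[
\Theta:\mathcal C\to\RR^B,\qquad\Theta(X)_e=\|b_e^\top X\|^2 .
\]
Its coordinates have gradients $2\rho_e(X)\in\mathcal C$. The map is proper because the graph is connected. It is a submersion somewhere, because $B$ is $d$-independent and translations do not change $\rho_e(X)$. Its critical values form a closed set, of measure zero by Sard's theorem. So the image of $\Theta$ contains a nonempty open set $\Omega$ of regular values.

Let $\mathcal X$ be the semialgebraic set of $(w,\mu,X)\in\RR^B\times\RR^d\times\mathcal C$ such that
\[
0<\mu_1<\dots<\mu_d,\qquad L(w)x_i=\mu_ix_i\ \ (1\leq i\leq d),
\]
and the $\rho_e(X)$, $e\in B$, are independent. Columns are allowed to be zero.

Given $y\in\Omega$ and $0<\mu_1<\dots<\mu_d$, let $X$ maximize $\sum_i\mu_i\|x_i\|^2$ on the compact set $\Theta^{-1}(y)$. Since $y$ is a regular value, the $\rho_e(X)$ are independent, and there are Lagrange multipliers $w_e$ with
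\[
X\Diag(\mu)=\sum_{e\in B}w_e\rho_e(X)=L(w)X .
\]
Thus $(w,\mu,X)\in\mathcal X$. The image of $\mathcal X$ under $(w,\mu,X)\mapsto(\Theta(X),\mu)$ therefore has nonempty interior, and
\[
\dim\mathcal X\geq|B|+d .
\]

At a point of $\mathcal X$, put $m_i=0$ if $x_i=0$, and otherwise let $m_i$ be the multiplicity of $\mu_i$. The values of $(m_1,\dots,m_d)$ partition $\mathcal X$ into finitely many semialgebraic sets. One of them, $\mathcal X'$, has dimension at least $|B|+d$. On this set let
\[
j=\sum_{i:\,m_i\geq1}(m_i-1).
\]
Fix $w$. If $m_i=0$, then the pair $(\mu_i,x_i)$ has one degree of freedom. If $m_i\geq1$, then $\mu_i$ has finitely many possible values, and $x_i$ lies in a space of dimension $m_i$. So the fibers of the projection $\mathcal X'\to\RR^B$ have dimension at most $d+j$, and its image has dimension at least $|B|-j$. By Lemma~\ref{lem:mult} this forces $j=0$. Hence the image has nonempty interior and contains a generic $w$.

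Take a point $(w,\mu,X)\in\mathcal X'$ over this $w$. By Lemma~\ref{lem:galois}, $L(w)$ has $n-1\geq d$ distinct nonzero eigenvalues. We can therefore replace the zero columns of $X$ by further eigenvectors and obtain a spectral embedding. A stress of the new matrix is also a stress of the old one, so independence is preserved.
\end{proof}

We can now prove the theorem. The eigenvalues are simple by Lemma~\ref{lem:galois}.

Let $B$ be a $d$-basis of $E$. Then $([n],B)$ is connected. Otherwise some $e\in E$ joins two of its components. Summing the rows of a relation $L(\omega)Z=0$, with $\omega$ supported on $B\cup\{e\}$, over one of these components gives $\omega_eb_e^\top Z=0$. For generic $Z\in\RR^{n\times d}$ this forces $\omega_e=0$ and then $\omega=0$. So $B\cup\{e\}$ would be $d$-independent.

Let $w^0\in\RR^B$ and $X^0$ be given by Lemma~\ref{lem:exists}, and extend $w^0$ by zero to $E$. In the identity $L(w^0)X^0=\sum_{e\in B}w^0_e\rho_e(X^0)$ all coefficients are nonzero. So the following holds for $(w,X)=(w^0,X^0)$:
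\begin{equation}\label{eq:circuit}
\text{any $|B|$ of the vectors }\ \{\rho_e(X)\}_{e\in B},\ L(w)X\ \text{ are independent.}
\end{equation}
This is an open condition, and eigenvectors of simple eigenvalues vary continuously. Hence \eqref{eq:circuit} holds for some generic $w\in\RR^E$ near $w^0$ and some spectral embedding for it. By Lemma~\ref{lem:transfer}, it holds for every generic $w$ and every $d$-dimensional spectral embedding $X$.

Now let $F\subseteq E$. Choose a $d$-basis $F_0$ of $F$ and extend it to a $d$-basis $B$ of $E$. By \eqref{eq:circuit}, the vectors indexed by $F$ have rank at least $|F_0|=r_d(F)$, which is the largest possible value. This proves (1), and shows that $F_0$ and $F$ give the same span. If $r_d(F)<r_d(E)$, then $F_0\subsetneq B$, and by \eqref{eq:circuit} this span does not contain $L(w)X$. If $r_d(F)=r_d(E)$, then it contains every $\rho_e(X)$, $e\in E$, and hence $L(w)X$. \qed

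\subsection*{Proof of Theorem~\ref{thm:main}}
Apply Theorem~\ref{thm:embedding} to $X=[\phi_2\ \cdots\ \phi_k]$. The equations defining $P_G(k)$ have rank $r$ and the positive solution $w$, so $\dim P_G(k)=|E|-r$. Since $\lambda_k<\lambda_{k+1}$ when $k<n$, the matrix inequality in \eqref{eq:structure} is strict at $w$; for $k=n$ it is void. So $\Sp_G(k)$ contains a neighborhood of $w$ in $P_G(k)$.

Every $\tilde w\in P_G(k)$ satisfies
\begin{equation}\label{eq:bounded}
\sum_{e\in E}\tilde w_e\|b_e^\top X\|^2=\operatorname{tr}\big(X^\top L(\tilde w)X\big)=\lambda_2+\dots+\lambda_k .
\end{equation}
Theorem~\ref{thm:embedding}(1) with $F=\{e\}$ gives $b_e^\top X\neq0$ for every edge. Hence $P_G(k)$ is bounded.

Let $\tilde w\in P_G(k)$ have support $F$. Then $L(w)X=\sum_{e\in F}\tilde w_e\rho_e(X)$, so $r_{k-1}(F)=r$ by Theorem~\ref{thm:embedding}(2). The face containing $\tilde w$ in its relative interior consists of the points of $P_G(k)$ supported in $F$. By Theorem~\ref{thm:embedding}(1) it has dimension $|F|-r$. This proves (2). In particular, each vertex lies on exactly $|E|-r$ of the hyperplanes $\tilde w_e=0$, so the polytope is simple. \qed

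\subsection*{Proof of Proposition~\ref{prop:bases}}
We saw above that $([n],B)$ is connected. Choose a generic positive $w^0\in\RR^B$ and extend it by zero. By Theorem~\ref{thm:embedding}, $L(w^0)$ has simple eigenvalues, and the $\rho_e(X)$, $e\in B$, are independent for $X=[\phi_2\ \cdots\ \phi_k]$. Both properties persist for positive $w\in\RR^E$ near $w^0$.

Since $|B|=r_{k-1}(E)$, these vectors span all $\rho_e(X)$, $e\in E$. So there is a unique $\tilde w\in\RR^B$ with $L(\tilde w)X=L(w)X$, and $\tilde w\to w^0$ as $w\to w^0$. For $w$ close to $w^0$, the vector $\tilde w$ is therefore positive on $B$. It also satisfies the matrix inequality in \eqref{eq:structure}, which is strict or void at $w^0$. \qed

\subsection*{Proof of Theorem~\ref{thm:sparse}(1)}
We use the following result of O.~Friedland \cite[Theorem 3.1]{OF}.

\begin{quote}
There is an absolute constant $C_0$ with this property. Let $A_1,\dots,A_m$ be positive semidefinite matrices whose sum $A$ has rank $N$, let $R$ be a real matrix with $m$ columns, and let $0<\varepsilon\leq1$. Then some $y\in\RR^m_{\geq0}$ with at most $\rank R+\lceil C_0N/\varepsilon^2\rceil$ nonzero entries satisfies $Ry=R\ones$ and $(1-\varepsilon)A\preceq\sum_iy_iA_i\preceq(1+\varepsilon)A$.
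\end{quote}

Take $\varepsilon=\gamma$ and $A_e=w_e\Phi_{>k}^\top b_eb_e^\top\Phi_{>k}$, so that $A=\Diag(\lambda_{k+1},\dots,\lambda_n)$. Let $R$ have columns $w_e\rho_e(X)$, so that $\rank R\leq r_{k-1}(E)$. The weights $\tilde w_e=y_ew_e$ lie in $P_G(k)$, and
\[
\Phi_{>k}^\top L(\tilde w)\Phi_{>k}\succeq(1-\gamma)\lambda_{k+1}I\succeq\lambda_kI .
\]
Hence $s_k(G)\leq r_{k-1}(E)+\lceil C_0N/\gamma^2\rceil$.

For the other term in the minimum, note that $|F|-r_{k-1}(F)$ does not decrease when edges are added to $F$. So $|E|-r_{k-1}(E)\leq\binom n2-M(n,k)\leq N^2$, and $s_k(G)\leq|E|$. \qed

\subsection*{Proof of Theorem~\ref{thm:sparse}(2)}
Fix $\gamma$. Call a weighted graph \emph{$k$-admissible} if
\[
\lambda_2<\dots<\lambda_k<(1-\gamma)\lambda_{k+1}\qquad\text{and}\qquad b_e^\top X\neq0\ \text{ for all }e\in E .
\]
This is an open condition on the weights.

\smallskip
\emph{Step 1: one admissible example suffices.} Suppose that $w$ is $k$-admissible and $w^j\to w$. Let $\tilde w^j$ be $k$-isospectral to $w^j$, with at most $s$ edges. The first $k$ eigenpairs of $w^j$ converge to those of $w$, after a choice of signs. So the $\tilde w^j$ are bounded by \eqref{eq:bounded}. Any limit point is $k$-isospectral to $w$ and has at most $s$ edges. Thus a lower bound on $s_k$ at $w$ holds in a neighborhood of $w$.

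\smallskip
\emph{Step 2: reduction to $k=2$.} Let $G$ be $k$-admissible on $n$ vertices. Form $G^+$ by joining a new vertex to all vertices with weight $t>0$. The nonzero eigenvalues of $G^+$ are $t(n+1)$, with eigenvector $(\ones,-n)$, and $\lambda_i+t$ for $i\geq2$, with eigenvectors $(\phi_i,0)$. For small $t$, the first of these is the smallest and $G^+$ is $(k+1)$-admissible.

Consider a $(k+1)$-isospectral subgraph of $G^+$. The eigenvalue equation for $(\ones,-n)$ at an old vertex forces the new edge there to have weight $t$. Let $\tilde w$ be the weights on the old edges. On vectors $(x,0)$ with $x\perp\ones$, the Laplacian of the subgraph acts as $L(\tilde w)+tI$. Hence $\tilde w\in\Sp_G(k)$, and
\[
s_{k+1}(G^+)\geq s_k(G)+n .
\]
Also $M(n+1,k+1)=M(n,k)+n$, and $N$ is unchanged. So it is enough to find, for each $n\geq4$, a $2$-admissible graph with
\begin{equation}\label{eq:goal}
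s_2(G)\geq n-1+\frac{cn}{\eta^2},\qquad\text{where }\eta=\max\{\gamma,n^{-1/2}\}.
\end{equation}
We will use that a $2$-isospectral subgraph satisfies $L(\tilde w)\succeq\lambda_2(I-\frac1n\ones\ones^\top)$. In particular, all its weighted degrees are at least $\lambda_2(1-\frac1n)$.

\smallskip
\emph{Step 3: the case $\eta>10^{-3}$.} Take $K_{2,n-2}$, and let $g$ and $h$ be the two vertices on the first side. Give weight $t$ to the edges at $g$ and weight $1$ to the edges at $h$. As $t\to0$, the graph tends to a star and an isolated vertex. So $\lambda_2\to0$ and $\lambda_3\to1$, and a multiple $\phi$ of $\phi_2$ tends to the vector that is $1-n$ at $g$ and $1$ elsewhere.

Take $t$ small. By symmetry we can normalize $\phi$ to be $1$ on the second side. Write $\phi(g)=-\alpha$ and $\phi(h)=1+\beta$, where $\alpha>1$ and $\beta$ is close to $0$. The eigenvalue equation at $h$ is $(n-2)\beta=\lambda_2(1+\beta)$, so $\beta>0$. Hence the graph is $2$-admissible.

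In a $2$-isospectral subgraph, each vertex $u$ on the second side satisfies
\[
(1+\alpha)\tilde w_{ug}-\beta\,\tilde w_{uh}=\lambda_2 .
\]
Thus $\tilde w_{ug}>0$. If $\tilde w_{uh}=0$, then $u$ has degree $\lambda_2/(1+\alpha)<\lambda_2/2$, which is too small. So no edge can be deleted, and $s_2(G)=2n-4\geq n-1+n/4$. This gives \eqref{eq:goal}.

\smallskip
\emph{Step 4: the case $\eta\leq10^{-3}$.} Now $n\geq10^6$. Write $n=p+q$, where $p$ is even and
\[
\delta:=\frac{p-q}{n}\in[3\eta,4\eta].
\]
This is possible because $\eta\geq4/n$. Note that $\delta\leq0.004$ and $\delta^2n\geq9$.

Let $U$ and $V$ be the sides of $K_{p,q}$, of sizes $p$ and $q$. Choose $\sigma\in\{\pm1\}^U$ and $\tau\in\{0,\pm1\}^V$, each with sum zero, such that $q':=\|\tau\|^2\geq q-1$. Use the positive weights
\[
w_{uv}=1+\theta\sigma_u\tau_v,\qquad\theta=\frac{2(p-q)}{4p-q'}\in(0,1).
\]
The weighted degrees are $q$ on $U$ and $p$ on $V$, and
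\[
L(w)(\sigma,0)=(q\sigma,-\theta p\tau),\qquad L(w)(0,\tau)=(-\theta q'\sigma,p\tau).
\]
By the choice of $\theta$, the vector $\phi=(\sigma,\tau/2)$ is an eigenvector with eigenvalue $\lambda=q-\theta q'/2$. The other eigenvalue on this plane is $p+q-\lambda>p$. The vectors that are constant on each side give the eigenvalues $0$ and $n$, and all remaining eigenvalues equal $q$ or $p$. Thus $\lambda_2=\lambda$ and $\lambda_3=q$. Since $4p-q'<2n$,
\[
1-\frac{\lambda_2}{\lambda_3}=\frac{\delta n}{4p-q'}\cdot\frac{q'}{q}>\frac\delta3\geq\gamma .
\]
The vector $\phi$ takes different values at the two ends of every edge, so the graph is $2$-admissible.

Take a $2$-isospectral subgraph and divide its weights by $\lambda$. Call the result $\tilde w$. Then $L(\tilde w)\phi=\phi$, and $L(\tilde w)\succeq I$ on $\ones^\perp$. Pairing the eigenvalue equation with $(\sigma,-\tau/2)$ gives
\[
\sum_{u,v}\tilde w_{uv}\Big(1-\frac{\tau_v^2}{4}\Big)=p-\frac{q'}{4}.
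\]
Each bracket is at least $3/4$. So the weighted degrees of $\tilde w$ sum to at most
\[
\frac{8p-2q'}{3}\leq n+\frac{5\delta n+2}{3}\leq n+2\delta n .
\]
Each degree is at least $1-1/n$, and the excesses over this value sum to at most $3\delta n$. Call a vertex \emph{heavy} if its degree exceeds $1+24\delta$. There are at most $n/8$ heavy vertices, and their degrees sum to at most $n/8+3\delta n$.

Let $A$ be the matrix $(\tilde w_{uv})$ restricted to the vertices $u\in U$ and $v\in V$ that are not heavy. Its entries sum to at least
\[
\frac{n-1}{2}-\frac n8-3\delta n\geq\frac n3 .
\]
Its row and column sums are at most $2$, so $\|A\|\leq2$. Let $\xi$ and $\zeta$ be unit vectors with sum zero, indexed by the rows and the columns of $A$. Extending them by zero, we get
\[
2\leq(\xi,\zeta)^\top L(\tilde w)(\xi,\zeta)\leq2(1+24\delta)-2\,\xi^\top A\zeta .
\]
So projecting out the constant vector on both sides of $A$ leaves a matrix of norm at most $24\delta$. This changes $A$ by a matrix of rank at most two. Hence all but two singular values of $A$ are at most $24\delta$. As $\rank A\leq n/2$,
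\[
\|A\|_F^2\leq8+288\,\delta^2n\leq289\,\delta^2n .
\]
By Cauchy--Schwarz, the number of nonzero entries of $A$ is at least
\[
\frac{(n/3)^2}{289\,\delta^2n}\geq\frac{n}{5\cdot10^4\,\eta^2}\geq n+\frac{n}{10^5\,\eta^2}.
\]
This gives \eqref{eq:goal} and completes the proof. \qed

\section{Conclusion}\label{sec:conc}

\textbf{Special Weights.} If $\lambda_k<\lambda_{k+1}$, then \eqref{eq:structure} shows that $\dim\Sp_G(k)$ is the dimension of the space of stresses of $X$, whatever the weights. Theorem~\ref{thm:main} says that generic weights make this dimension as small as the graph allows. It does not decide the dimension for a prescribed weighting, such as unit weights on a random graph.

\medskip
\textbf{Reweighting and Deleting.} Whether a generically weighted graph can be reweighted depends only on its edge set. Whether an edge can be deleted also depends on the weights. For $n\geq4$, the graph $K_{2,n-2}$ has a spanning tree as a $2$-sparsifier for one open set of weights (Proposition~\ref{prop:bases}). It has no $2$-sparsifier for another (Steps 1 and 3 above). We do not know which graphs have a $k$-sparsifier for all generic weights.

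\medskip
\textbf{Constants.} The leading term $M(n,k)$ in Theorem~\ref{thm:sparse} is exact. We have not determined the best constant in the second term.

\end{document}
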